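\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\kmin}{k_{\min}}

\title{Growing the min mean-weight cycle:\\ a short proof of the Mathieu--Wilson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the complete graph or digraph on $n$ vertices independent
exponential weights of mean $1$. Mathieu and Wilson found the limit law of $n$
times the minimum mean weight of a cycle, which has an atom at $1/e$. They showed
that the optimal cycle has a limiting length distribution when its mean weight is
at most $1/(en)$, and that otherwise, with high probability, its mean weight is at
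most $(1+(\pi^2/2+o(1))/\log^2 n)/(en)$ and its length is at least
$(2/\pi^2-o(1))\log^2 n\log\log n$. We give a short, elementary proof of these
statements. A light cycle is obtained by growing a branching process inside the
graph and adding one edge. The branching process has an explicit eigenfunction,
which controls both its size and its survival. No second moment estimate,
Brownian approximation or random walk estimate is needed for this construction.
\end{abstract}

\section{Introduction}

The complete graph with independent random edge weights is a standard setting
for the average-case study of optimization problems, among them minimum spanning
trees \cite{Frieze}, shortest paths \cite{Janson99} and assignments
\cite{Aldous01}. This paper concerns the \textit{min mean-weight cycle}, the cycle
$C$ for which the total weight $w(C)$ divided by the number of edges $|C|$ is
smallest. Its behavior on random inputs is relevant to algorithms such as that of
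Young, Tarjan, and Orlin \cite{YTO}.

Throughout, the graph is the directed or undirected complete graph on $n$
vertices, and the weights are independent exponential variables of mean $1$. We
call $\bar w(C)=n\,w(C)/|C|$ the \textit{scaled mean} of $C$, and say that $C$ is
\textit{$c$-light} if $\bar w(C)\le c$. Almost surely no two cycles have the same
scaled mean. We write $W_n$ for the scaled mean of the min mean-weight cycle and
$\Lambda_n$ for its length.

Mathieu and Wilson \cite{MW} proved the following, with $\mu$ as in
Table~\ref{tbl}. For fixed $c\ge0$,
\[
\lim_{n\to\infty}\Pr[W_n\le c]=
\begin{cases}1-e^{-\mu(c)}& c\le 1/e,\\ 1& c>1/e.\end{cases}
\]
This function is analytic on $[0,1/e)$ and jumps at $1/e$. For each fixed $k$ the
probability that $\Lambda_n=k$ has an explicit limit $p_k$, and these limits add
up to $\lim\Pr[W_n\le1/e]<1$. The remaining mass belongs to long cycles:
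conditional on $W_n>1/e$, with probability $1-o(1)$,
\[
eW_n\le 1+\frac{\pi^2/2+o(1)}{\log^2 n}
\qquad\text{and}\qquad
\Lambda_n\ge\Big(\frac{2}{\pi^2}-o(1)\Big)\log^2 n\log\log n .
\]
We reprove all of this, for both graphs at once, in Theorems~\ref{thm:below},
\ref{thm:weight} and~\ref{thm:length}.

\begin{table}[t]
\[
\begin{array}{lcc}
 &\text{directed graph}&\text{undirected graph}\\ \hline
\text{shortest cycle length }\kmin & 2 & 3\\
\text{symmetry factor }\sigma & 1 & 1/2\\
\mu(c) & T(c)-c & (T(c)-c-c^2)/2\\
\text{jump }e^{-\mu(1/e)} & 0.5314\dots & 0.7800\dots
\end{array}
\]
\caption{The quantities that distinguish the two graphs. The tree function $T$ is
defined in Section~\ref{sec:tree}.}
\label{tbl}
\end{table}

The hard part of the theorem is the upper bound on $W_n$. In \cite{MW} it comes
from a second moment calculation for cycles with no unusually heavy subpath.
Counting those cycles requires the Koml\'os--Major--Tusn\'ady coupling and the
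probability that Brownian motion stays in an interval. Ding \cite{Ding} used a
similar second moment method for long paths of small mean weight, whose
transition at $1/e$ is due to Aldous \cite{Aldous98}. Ding, Sun, and Wilson
\cite{DSW} refined the method with local time profiles and precise estimates for
confined random walks. They showed that when $W_n>1/e$, the quantity $eW_n$ is
within order $\log^{-3}n$ of $1+\pi^2/(2\log^2n)$ and $\Lambda_n$ has order
$\log^3n$. Their result is sharper than that of \cite{MW}, and we do not reprove
it.

Our proof constructs a light cycle directly. Measure weights in units of $c/n$,
and grow trees in which every vertex carries a \textit{budget}: a step along an
edge earns $1$ and costs the weight of the edge. Roots start with budget
$A\approx\log n$, and budgets must stay at least $1$, so long branches have mean
weight at most about $1$. When $ec\approx1+\pi^2/(2A^2)$, an explicit function
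$f$ of the budget, with $e^{-A}\le f\le1$, has a sum over each generation that
does not decrease in expectation. We discard edges until this sum grows at a
prescribed, very slow rate. Then $f\le1$ implies that the trees survive, and
$f\ge e^{-A}$ implies that their early generations are small. So the trees reach
nearly linear size with most of their vertices deep, and one of the deep vertices
has a cheap edge back to its root.

Several of the ingredients have earlier sources. The product of an exponential
and a sine, and the correction $\pi^2/(2\log^2n)$ that it produces, go back to
Brunet and Derrida \cite{BD}. B\'erard and Gou\'er\'e \cite{BG} turned such
functions into subsolutions for the survival probability of a killed branching
random walk, and we use their idea in Lemma~\ref{lem:forest}. A closely related
eigenfunction appears in \cite{DSW}. Finding long paths by a branching
exploration goes back to Ajtai, Koml\'os, and Szemer\'edi \cite{AKS}. The closest
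work in method is that of A\"id\'ekon and Hu \cite{AH}, who study long light paths
by an exploration modeled on branching random walk with selection. Our argument
is short because discarding edges makes $f$ an exact eigenfunction, and because a
single closing edge suffices. We use no result from these papers.

Section~\ref{sec:tree} constructs $f$, and Section~\ref{sec:count} recalls the
first moment calculation of \cite{MW}. Section~\ref{sec:below} treats
$c\le1/e$. There the classical moment count for short cycles \cite{ER} gives the
joint law of weight and length directly, in place of the Chen--Stein
approximation of \cite{MW}. Section~\ref{sec:above} builds the light cycle, and
then deduces the bound on $\Lambda_n$ by a first moment estimate, as in \cite{MW}.

\section{The tree function and a complex root}\label{sec:tree}

The tree function $T(c)=\sum_{k\ge1}k^{k-1}c^k/k!$ converges for $|c|\le1/e$. It
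solves the equation $z=ce^z$, and $T(1/e)=1$ (see \cite{Corless}). For $c>1/e$
the solutions of this equation are not real, and one of them supplies the
function that we need.

\begin{lemma}\label{lem:f}
Let $A\ge2$, and put
\[
\theta=\frac{\pi}{A+1},\qquad
c_A=\frac{\theta}{\sin\theta}\,e^{-\theta\cot\theta}
   =\frac{1+\theta^2/2+O(\theta^4)}{e}.
\]
There is a continuous function $f:[1,\infty)\to[e^{-A},1]$ with $f(A)=1$ such
that
\begin{equation}\label{eq:f}
c_A\int_0^{\min(x,A)}f(x+1-t)\,dt\ \ge\ f(x)\qquad\text{for all }x\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The number $z=\theta\cot\theta+i\theta=\theta e^{i\theta}/\sin\theta$ satisfies
$z=c_Ae^z$. Hence
\[
g(x)=\operatorname{Im}e^{zx}=e^{x\theta\cot\theta}\sin\theta x
\qquad\text{satisfies}\qquad g'(x)=c_A\,g(x+1).
\]
As $g$ is positive on $(0,A+1)$ and negative on $(A+1,A+2]$, it increases on
$[0,A]$ and decreases on $[A,A+1]$. Let $f(x)=g(\min(x,A))/g(A)$. Then $f$ is
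nondecreasing, and $f\ge g/g(A)$ on $[1,A+1]$. So for $1\le x\le A$ the left side
of \eqref{eq:f} is at least
\[
\frac1{g(A)}\int_0^x g'(x-t)\,dt=\frac{g(x)}{g(A)}=f(x).
\]
For $x\ge A$ the left side of \eqref{eq:f} is nondecreasing and the right side is
constant. Finally, $\sin\theta A=\sin\theta$ and $\theta\cot\theta\le1$, so
$f(1)=e^{-(A-1)\theta\cot\theta}\ge e^{-A}$.
\end{proof}

\section{Counting light cycles}\label{sec:count}

With $\kmin$ and $\sigma$ as in Table~\ref{tbl}, define
\[
\mu_k(c)=\sigma\,\frac{k^{k-1}c^k}{k!}\quad(k\ge\kmin),
\qquad\text{so that}\qquad
\mu(c)=\sum_{k\ge\kmin}\mu_k(c)\quad(0\le c\le1/e).
\]
We write $(n)_k=n(n-1)\cdots(n-k+1)$.

\begin{lemma}\label{lem:first}
For $0\le a\le b$, the expected number of $k$-cycles with scaled mean in $(a,b]$
is
\[
\frac{(n)_k}{n^k}\int_a^b e^{-kt/n}\mu_k'(t)\,dt
\ \le\ \frac{(eb)^k-(ea)^k}{k^{3/2}} .
\]
\end{lemma}

\begin{proof}
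There are $\sigma(n)_k/k$ cycles of length $k$. The weight of each has the Gamma
density $x^{k-1}e^{-x}/(k-1)!$, and substituting $x=kt/n$ gives the formula. It
is at most $\mu_k(b)-\mu_k(a)$, and $k!\ge\sqrt k\,(k/e)^k$.
\end{proof}

In particular, for all $n$ and all integers $K\ge1$,
\begin{equation}\label{eq:tail}
\Pr[\Lambda_n>K,\ W_n\le1/e]\le\sum_{k>K}k^{-3/2}\le 2/\sqrt K .
\end{equation}

\section{Below the critical point: inclusion--exclusion}\label{sec:below}

\begin{theorem}\label{thm:below}
For the directed or undirected complete graph, and for fixed $0\le c\le1/e$ and
$k\ge\kmin$,
\begin{align}
\lim_{n\to\infty}\Pr[\Lambda_n=k,\ W_n\le c]
  &=\int_0^c\mu_k'(t)\,e^{-\mu(t)}\,dt,\label{eq:joint}\\
\lim_{n\to\infty}\Pr[W_n\le c]&=1-e^{-\mu(c)}.\label{eq:cdf}
\end{align}
\end{theorem}

\begin{proof}
Fix $K\ge k$, call a cycle \textit{short} if its length is at most $K$, and put
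$\nu_K=\sum_{\ell=\kmin}^K\mu_\ell$. Let $E_K$ be the event that the short cycle of
least scaled mean is a $c$-light $k$-cycle. Let $N_C$ be the number of short
cycles whose scaled mean is less than $\bar w(C)$. With sums over the $c$-light
$k$-cycles $C$, we have $\Pr[E_K]=\E\sum_C\mathbf 1\{N_C=0\}$. By the Bonferroni
inequalities, this lies between any two consecutive partial sums of
\[
\sum_{j\ge0}(-1)^jS_j,\qquad\text{where}\quad S_j=\E\sum_C\binom{N_C}{j}.
\]

Fix $j$. Then $j!\,S_j$ is the expected number of sequences $(C_0,\dots,C_j)$ of
distinct short cycles with $|C_0|=k$ and $\bar w(C_i)<\bar w(C_0)\le c$ for
$i\ge1$. If the cycles are not vertex-disjoint, their union has more edges than
vertices, and each of its edges has weight at most $cK/n$. A union with $v$
vertices can be placed in at most $n^v$ ways, and there are boundedly many
possible shapes, so these sequences contribute $O(1/n)$. On the other hand, among
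all sequences of cycles with given lengths, a fraction $1-o(1)$ are
vertex-disjoint, and disjoint cycles have independent weights.
Lemma~\ref{lem:first} therefore gives
\[
j!\,S_j\to\int_0^c\mu_k'(t)\,\nu_K(t)^j\,dt,
\qquad\text{and hence}\qquad
\Pr[E_K]\to\int_0^c\mu_k'(t)\,e^{-\nu_K(t)}\,dt .
\]

By \eqref{eq:tail}, $\Pr[E_K]$ is within $2/\sqrt K$ of
$\Pr[\Lambda_n=k,\ W_n\le c]$, and letting $K\to\infty$ proves \eqref{eq:joint}.
The same tail bound allows us to sum \eqref{eq:joint} over $k$, which gives
\eqref{eq:cdf}.
\end{proof}

Let $p_k$ be the value of \eqref{eq:joint} at $c=1/e$, that is,
\[
p_k=\sigma\,\frac{k^k}{k!}\int_0^{1/e}t^{k-1}e^{-\mu(t)}\,dt,
\qquad \sum_kp_k=1-e^{-\mu(1/e)}<1 .
\]
Conditional on $W_n\le1/e$, the length $\Lambda_n$ thus converges in law to the
distribution proportional to $(p_k)$. As $k\to\infty$ the probability density
$\mu_k'/\mu_k(1/e)$ on $[0,1/e]$ concentrates at $1/e$, so Stirling's formula
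gives the tail $p_k\sim\sigma e^{-\mu(1/e)}/\sqrt{2\pi k^3}$.

\section{Above the critical point: growing a light cycle}\label{sec:above}

In this section $n$ is large, and
\[
h=\lceil\log^3n\rceil,\qquad L=h^3,\qquad A=\log(n/h^9),\qquad
m=\lfloor n-n/h\rfloor,\qquad c=(1+2/h)\,c_A .
\]
We take $c_A$ and $f$ from Lemma~\ref{lem:f}. Since $A=\log n-O(\log\log n)$,
\begin{equation}\label{eq:c}
ec=1+\frac{\pi^2}{2\log^2n}+O\Big(\frac{\log\log n}{\log^3n}\Big).
\end{equation}
The \textit{cost} of an edge is $n/c$ times its weight, so costs are exponential
with rate $c/n$. Let $\xi$ denote a variable with this law.

\subsection{A slowly growing forest}

The density of $\xi$ on $[0,A]$ is at least $(c/n)e^{-cA/n}$. So by \eqref{eq:f},
for every $x\ge1$,
\[
m\,\E\big[f(x+1-\xi);\ \xi\le\min(x,A)\big]
\ \ge\ \frac mn\Big(1+\frac2h\Big)e^{-cA/n}f(x)
\ \ge\ \Big(1+\frac1L\Big)f(x),
\]
because the middle coefficient is $1+1/h-O(1/h^2)$. We lower the cutoff on $\xi$
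until equality holds. This defines a continuous function $b$, with
$0<b(x)\le\min(x,A)$, such that
\begin{equation}\label{eq:eigen}
m\,\E\big[f(x+1-\xi);\ \xi\le b(x)\big]=\Big(1+\frac1L\Big)f(x)
\qquad\text{for all }x\ge1.
\end{equation}

Now consider the following branching process. It starts from $h^4$ roots, each
with budget $A$. An individual with budget $x$ draws $m$ independent copies of
$\xi$, and each copy with $\xi\le b(x)$ gives it a child with budget $x+1-\xi$.
Since $b(x)\le x$, all budgets are at least $1$.

\begin{lemma}\label{lem:forest}
With probability $1-o(1)$, this forest is infinite and fewer than $n/(2h)$ of its
individuals have depth less than $L$.
\end{lemma}

\begin{proof}
By \eqref{eq:eigen}, the sum of $f$ over the budgets at depth $k$ has expectation
$h^4(1+1/L)^k$, which is at most $eh^4$ for $k<L$. As $f\ge e^{-A}=h^9/n$, the
expected number of individuals of depth less than $L$ is at most
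$L\cdot eh^4\cdot n/h^9=en/h^2$. Markov's inequality gives the second claim.

Let $q_k(x)$ be the probability that the family of an individual with budget $x$
lasts at least $k$ more generations. We show by induction that $q_k\ge f/(L+1)$.
This holds for $q_0=1$. If it holds for $q_k$, then \eqref{eq:eigen}, the
inequality $1-e^{-s}\ge s/(1+s)$, and $f\le1$ give
\[
q_{k+1}(x)=1-\Big(1-\E\big[q_k(x+1-\xi);\ \xi\le b(x)\big]\Big)^m
\ge1-e^{-f(x)/L}\ge\frac{f(x)}{L+1}.
\]
Since $f(A)=1$, each root has infinitely many descendants with probability at
least $1/(L+1)$. The forest is therefore finite with probability at most
$e^{-h^4/(L+1)}\le e^{-h/2}$.
\end{proof}

\subsection{The bound on the weight}

\begin{theorem}\label{thm:weight}
For the directed or undirected complete graph, with probability $1-o(1)$,
\[
eW_n\le1+\frac{\pi^2}{2\log^2n}+O\Big(\frac{\log\log n}{\log^3n}\Big).
\]
In particular, $\Pr[W_n\le t]\to1$ for every fixed $t>1/e$.
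\end{theorem}

\begin{proof}
We grow the forest inside the graph. Initially $h^4$ vertices are
\textit{discovered}; they are the roots, and have budget $A$. Discovered vertices
are processed one at a time in breadth-first order. To process a vertex $u$ with
budget $x$, take the $m$ undiscovered vertices with the smallest labels, and for
each such $v$ test whether the cost $\xi_{uv}$ of the edge from $u$ to $v$ is at
most $b(x)$. If it is, reveal $\xi_{uv}$ and discover $v$, as a child of $u$ with
budget $x+1-\xi_{uv}$. If it is not, reveal nothing more. We stop when a step ends
with at least $n/h$ vertices discovered, or with no vertex left to process. Until
then, $m$ undiscovered vertices are always available.

Every test involves the vertex being processed and an undiscovered vertex. So no
edge is tested twice, even in the undirected graph, and the exploration has
exactly the law of the branching process, revealed in breadth-first order and
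stopped by the same rule. By Lemma~\ref{lem:forest}, with probability $1-o(1)$ it
discovers at least $n/h$ vertices, of which at least $n/(2h)$ have depth at least
$L$. Call the vertices of depth at least $L$ \textit{deep}, and condition on any
outcome of the exploration with at least $n/(2h)$ of them.

The edges from the deep vertices to their respective roots are distinct and do
not belong to the forest. Each is either untested or known only to cost more than
some threshold, which is at most $A$. By the memoryless property, their costs are
conditionally independent, and each exceeds $A+h^2$ with probability at most
$e^{-ch^2/n}$. Hence, except with probability $e^{-ch/2}=o(1)$, some deep vertex
$v$ has an edge of cost at most $A+h^2$ to its root.

Let $v$ have depth $k\ge L$ and budget $x$. The forest path from the root to $v$
costs $A+k-x\le A+k$. With the edge back to the root, it forms a cycle of length
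$k+1$ and cost at most $k+2A+h^2$. Therefore
\[
W_n\le c\,\Big(1+\frac{2A+h^2}{L}\Big)=c\,\big(1+O(1/h)\big),
\]
and \eqref{eq:c} completes the proof.
\end{proof}

\subsection{The bound on the length}

\begin{theorem}\label{thm:length}
For the directed or undirected complete graph, conditional on $W_n>1/e$, with
probability $1-o(1)$ we have $eW_n\le1+(\pi^2/2+o(1))/\log^2n$ and
\[
\Lambda_n\ge(2/\pi^2-o(1))\log^2n\log\log n .
\]
Consequently $\Pr[\Lambda_n=k]\to p_k$ for every fixed $k\ge\kmin$.
\end{theorem}

\begin{proof}
Write the bound of Theorem~\ref{thm:weight} as $eW_n\le1+\delta$, where
$\delta=(\pi^2/2+o(1))/\log^2n$ is deterministic. Put
\[
\lambda=\log(1/\delta),\qquad
\ell=\frac{\lambda-2\log\lambda}{2\delta}=(2/\pi^2-o(1))\log^2n\log\log n .
\]
We have $(1+\delta)^k-1\le k\delta e^{k\delta}$ and
$e^{\ell\delta}=1/(\lambda\sqrt\delta)$. So by Lemma~\ref{lem:first}, the expected
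number of cycles $C$ with $|C|\le\ell$ and $1<e\bar w(C)\le1+\delta$ is at most
\[
\sum_{k\le\ell}\frac{(1+\delta)^k-1}{k^{3/2}}
\le2\delta\sqrt\ell\,e^{\ell\delta}\le\sqrt{2/\lambda}\to0 .
\]
Thus $\Pr[W_n>1/e,\ \Lambda_n\le\ell]\to0$. By \eqref{eq:cdf}, the event $W_n>1/e$
has limiting probability $e^{-\mu(1/e)}>0$, so both bounds still hold with
probability $1-o(1)$ after conditioning on it. The last assertion follows from
\eqref{eq:joint}, since $\ell\to\infty$.
\end{proof}

\end{document}
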